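\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{lemme}[defi]{Lemma}
\newtheorem{rema}[defi]{Remark}
\newtheorem{nota}[defi]{Notation}
\newenvironment{dem}{\noindent{\it Proof $-$ }}{\hfill$\Box$\vskip 4mm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Eis}{\mathcal{E}is}
\newcommand{\eis}{\mathrm{eis}}
\newcommand{\Log}{\mathcal{L}og}
\newcommand{\Pol}{\mathcal{P}ol}
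\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\hfill Claude. Autonomous unpublished manuscript
\begin{center}
{\LARGE\bf The Eisenstein classes of Shimura varieties\\[2mm] of Hodge type}
\end{center}

\begin{center}{\bf Résumé}\end{center}
On calcule, en tout poids, les résidus des classes d'Eisenstein des familles de Hilbert--Siegel. On montre que les classes d'Eisenstein de tout schéma abélien dont la monodromie est d'un autre type sont nulles au niveau topologique.

\begin{center}{\bf Abstract}\end{center}
Blottière and Kings showed that the Eisenstein classes of a Hilbert--Blumenthal family have $L$-values as residues. We solve the same problem for all Shimura varieties of Hodge type. For a Hilbert--Siegel family we compute the residues in every weight, for every non-zero torsion section and on every Baily--Borel stratum, and we determine exactly which classes vanish. For an arbitrary abelian scheme we prove that the Eisenstein classes vanish at the topological level unless the connected monodromy group is a symplectic group over a totally real field, in its standard representation. We also settle the non-vanishing for the universal Jacobian over curves of compact type.

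\section{Introduction}

Let $A\to S$ be an abelian scheme of relative dimension $g\ge1$ over a smooth connected complex variety, and let $\hh$ be its first rational homology. Pulling back the polylogarithm along a non-zero torsion section $x$ produces the Eisenstein classes
$$\Eis^l_x\in \mathrm{Ext}^{2g-1}_{MHM(S)}\big(\Q(0),(\Sym^l\hh)(g)\big),\qquad l\geq 0,$$
which are motivic \cite{K1}. We write $\eis^l_x\in H^{2g-1}(S(\C),\Sym^l\hh)$ for the underlying topological class. It determines the residues of $\Eis^l_x$. For $g>1$, Blottière \cite{B1,B2} asks whether these classes are non-zero, and whether they are related to special values of $L$-functions.

For Hilbert--Blumenthal families he expressed the residue at the cusp $\infty$ as an $L$-value, for $l=\lambda g$ with $\lambda\ge3$ and under a condition on $x$ \cite[Théorème 5.2]{B2}. He deduced that certain classes with even $\lambda\geq 6$ are non-zero. Kings \cite{K2} obtained the residues at all cusps, and Graf \cite{G} recovered Harder's Eisenstein classes of these varieties from the polylogarithm. By restriction to a Hilbert--Blumenthal subvariety, Lemma \cite{Lem} proved that on a Siegel variety, for $l=\lambda g$ with $\lambda\geq2$ even, some class has a non-zero residue on the zero-dimensional strata. Faltings \cite{F} has also studied Eisenstein classes on Siegel space, and we claim no priority for the appearance of Bernoulli polynomials there.

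This article treats all families of Hodge type. We first take the Hilbert--Siegel family attached to $\Sp_{2m}$ over a totally real field $L$ of degree $r$. Its classes vanish unless $l=\lambda r$. For every $\lambda\ge0$ and every $x$, the residue on the largest boundary strata is an explicit multiple of the value at $\lambda+2m$ of a partial $L$-function of $L$ (cf.\ Theorem \ref{main}). The same values govern all other strata (cf.\ Proposition \ref{strata}). When $\OO_L$ acts on $A$, it follows that $\Eis_x^{\lambda r}\neq0$ if and only if every unit $\varepsilon$ fixing $x$ has $\Nm_{L/\Q}(\varepsilon)^\lambda=1$ (cf.\ Corollary \ref{crit}). On a Siegel variety, therefore, $\Eis^l_x=0$ only when $l$ is odd and $2x=0$.

We then show that there is no other source of residues. \emph{If $\eis^l_x\ne0$ for an arbitrary abelian scheme, then its connected monodromy group is that of a Hilbert--Siegel family} (cf.\ Theorem \ref{van}). This gives a complete classification in Hodge type (cf.\ Corollary \ref{hodge}). Finally, a residue formula along divisors extends the Siegel criterion to Jacobians (cf.\ Corollary \ref{jac}).

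Two limits should be stated. Theorem \ref{van} concerns $\eis^l_x$. The class $\Eis^l_x$ can be non-zero when $\eis^l_x=0$, as it is for CM elliptic curves, and we do not determine such classes. Also, the theorem has no converse over an arbitrary base: for $g\geq2$ there is no cohomology in degree $2g-1$ on an affine open subset of a Hilbert--Blumenthal variety.

The text is organised as follows.
\begin{itemize}
\item Part 2 describes Hilbert--Siegel families and their boundary.
\item Part 3 defines the residue morphism and computes its target.
\item Part 4 revisits the currents of Levin \cite{Lev} and Nori \cite{N}. They depend on the choice, for each Fourier mode $\xi$, of a vector $p_\xi$ with $\xi(p_\xi)=1$. All our results come from varying this choice.
\item Part 5 determines the residues and proves the non-vanishing criterion.
\item Part 6 deals with the other abelian schemes.
\end{itemize}

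\noindent{\bf Notations:}

\smallskip
\begin{tabular}{ll}
$L$, $r$, $\OO_L$ & a totally real field, its degree, its ring of integers,\\
$\Tr$, $\Nm$ & the trace and the norm on $L_\R=L\otimes\R=\R^r$,\\
$t\gg0$ & $t\in L_\R$ is totally positive,\\
$\e(z)$ & $\exp(2\pi iz)$,\\
$B_k(z)$ & the periodic Bernoulli function $-k!\sum_{a\in\Z\setminus 0}\e(az)(2\pi ia)^{-k}$, $k\ge2$.
\end{tabular}

\smallskip
At the topological level we trivialise Tate twists by powers of $2\pi i$. Pull-back to a finite cover is injective on cohomology with rational coefficients, so we pass freely to such covers. Torsion sections are always non-zero.

\section{Geometric data}

\subsection{Hilbert--Siegel families and their torsion sections}

Let $V$ be an $L$-vector space of dimension $2m\geq2$ with a symplectic form $\psi_L$. Put $\psi=\Tr\psi_L$ and $g=mr$. Let $\Lambda\subset V$ be any $\Z$-lattice, and $\Gamma\subset\Sp(V,\psi_L)$ a neat arithmetic group preserving it. Let $\mathfrak H$ be the space of $L$-linear complex structures on $V_\R$ polarised by $\psi$, a product of $r$ Siegel spaces. We call
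$$A=\Gamma\backslash(\mathfrak H\times V_\R/\Lambda)\longrightarrow S=\Gamma\backslash\mathfrak H$$
a \emph{Hilbert--Siegel family}. The case $m=1$ is that of Hilbert--Blumenthal, and $r=1$ that of Siegel. Torsion sections correspond to $\Gamma$-fixed elements of $V/\Lambda$. We identify $V$ with its $\Q$-dual $V^*$ by $\xi\mapsto\psi(\xi,\cdot)$, and write $\Lambda^\vee$ for the dual lattice.

\subsection{The boundary}

Let $j\colon S\to S^*$ be the Baily--Borel compactification. Its boundary strata are attached to the non-zero isotropic $L$-subspaces $W\subset V$, modulo $\Gamma$. Set
$$\Gamma_W=\{\gamma\in\Gamma \mid \gamma W=W,\ \gamma=1\text{ on }W^\perp/W\}.$$
For $y$ in the stratum of $W$ and a local system $F$, the stalk $(R^ij_*F)_y$ is $H^i(\Gamma_W,F)$, and the map to it from $H^i(S,F)=H^i(\Gamma,F)$ is restriction (cf.\ \cite{LR,BW}). For $w\in V\setminus0$ we write $\Gamma_w=\Gamma_{Lw}$. The lines $Lw$ give the largest strata. If $w\in W$, then $\Gamma_w\subset\Gamma_W$.

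\subsection{A model for the link of the largest strata}\label{link}

Take coordinates $v_1,\dots,v_{2g}$ in an oriented basis of $\Lambda$, and put
\begin{equation}\label{Om}
dv=dv_1\wedge\dots\wedge dv_{2g},\qquad
\Omega=\sum_i(-1)^{i-1}v_i\,dv_1\wedge\dots\wedge\widehat{dv_i}\wedge\dots\wedge dv_{2g}.
\end{equation}
Fix $w\neq0$, and set $t(v)=\psi_L(w,v)$ and $P_w(v)=\Nm(t(v))$. Let $H_w$ be the Heisenberg group, that is, the unipotent radical of the stabiliser of $Lw$. Its real points act simply transitively on the fibre of $t\colon V_\R\to L_\R$ over each point of $L_\R^\times$. The action on $Lw$ gives an exact sequence
$$1\to\Gamma^u_w\to\Gamma_w\to U_w\to1 .$$
Here $\Gamma_w^u$ is a cocompact lattice in $H_w(\R)$, and $U_w$ has finite index in $\OO_L^\times$. By neatness, $U_w$ is torsion free and consists of units of norm $1$.

The manifold $\widetilde M_w=\{v\in V_\R: |P_w(v)|=1\}/\{\pm1\}^r$ is identified with its sheet $t(v)\gg0$, so it is diffeomorphic to $H_w(\R)\times\R^{r-1}$. By Dirichlet's theorem, $M_w=\Gamma_w\backslash\widetilde M_w$ is a compact $K(\Gamma_w,1)$ of dimension $2g-1$. We orient it by $\Omega$, which is invariant under $\Gamma_w$ and $\{\pm1\}^r$.

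We denote by $\vol_w$ the volume of $\Gamma^u_w\backslash\{t=1\}$ for the measure $dv/dt$, where $dt$ is Lebesgue measure on $\R^r$.

\section{The residue morphism}

\subsection{Definition and target}

For $y$ in the stratum of $W$, the residue morphism is the restriction
$$\Res_y\colon H^{2g-1}(S,\Sym^l\hh)\to H^{2g-1}(\Gamma_W,\Sym^lV).$$
The Hodge-theoretic residue of $\Eis^l_x$ is a morphism of Hodge structures from $\Q(0)$ to this stalk, twisted by $g$. As in \cite[3.3]{B2}, it sends $1$ to $\Res_y(\eis^l_x)$, so it suffices to work topologically.

We view a homogeneous polynomial $P$ of degree $l$ as the linear form $v^l\mapsto P(v)$ on $\Sym^lV$.

\begin{prop}$-$ The space $H^{2g-1}(\Gamma_w,\Sym^lV)$ is zero if $r\nmid l$. If $l=\lambda r$, the map $c\mapsto\int_{M_w}P_w^\lambda(c)$ identifies it with $\Q$.
\end{prop}

\begin{dem}
By Poincaré duality on $M_w$, the dual space consists of the $\Gamma_w$-invariant homogeneous polynomials of degree $l$. Since $\Gamma_w^u$ is Zariski dense in $H_w$, these are polynomials in the $r$ components of $t(v)$. By Dirichlet's theorem, a monomial in these components is $U_w$-invariant exactly when all its exponents are equal.
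\end{dem}

We write $\Res_w\colon H^{2g-1}(S,\Sym^{\lambda r}\hh)\to\Q$ for the resulting map.

\subsection{The action of units}

The following observation is standard for $m=1$ (compare \cite{K2,G}).

\begin{lemme}\label{units}$-$ Let $U\subset\OO_L^\times$ be a subgroup of finite index preserving $\Lambda$ and $x$. Then $\Eis^l_x$ has coefficients in the direct summand $(\Sym^l\hh)^U$. In particular it vanishes unless $l=\lambda r$ and $\Nm(\varepsilon)^\lambda=1$ for all $\varepsilon\in U$.
\end{lemme}

\begin{dem}
The group $U$ acts by automorphisms of $(A/S,x)$, so it fixes $\Eis^l_x$. It acts semisimply on $\Sym^l\hh$, through the characters $\prod_\sigma\sigma^{l_\sigma}$ with $\sum l_\sigma=l$, where $\sigma$ runs over the embeddings of $L$. Such a character can be trivial only if all $l_\sigma$ are equal.
\end{dem}

\section{Computation of the Eisenstein classes at the topological level}

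In this part the abelian scheme is arbitrary. We pull it back to a connected $\mathcal C^\infty$ manifold $X$ with universal cover $\widetilde X$. We obtain a family of real tori $T=\pi_1(X)\backslash(\widetilde X\times V_\R/\Lambda)$, where $V=\Lambda\otimes\Q$ has dimension $n=2g$. Let $u_1,\dots,u_n$ be the fibre coordinates in an oriented basis $(e_i)$ of $\Lambda$. Put $du=du_1\wedge\dots\wedge du_n$, and define $\Omega$ on $V_\C$ by (\ref{Om}).

\subsection{The polylogarithm}

We recall the following facts (cf.\ \cite{W,Lev,B1,K2}). Let $R=\prod_{l\ge0}\Sym^lV_\C$ and $\nu=\sum_i du_i\otimes e_i$. The complexified logarithm sheaf $\Log$ is the sheaf of $R$-valued functions which are horizontal for $\nabla=d-\nu\wedge$. A torsion section has $x^*\nu=0$, and this gives the canonical splitting $x^*\Log=R$.

The direct images of $\Log$ to $X$ vanish in degrees below $n$. Hence a class in $H^{n-1}(T\setminus0,V^*\otimes\Log)$ is determined by its residue along the zero section. The polylogarithm $\Pol$ is the class whose residue is the inclusion $V\to R$. Our sign convention is that a current with differential $-s\,\delta_0$ has residue $s$.

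The class $\eis^l_x$ is obtained from $x^*\Pol$ by the contraction $\Hom(V,\Sym^{l+1}V)\to\Sym^lV$, scaled so that it sends $(h\mapsto hs)$ to $s$. The other conventions in use change $\eis^l_x$ by a non-zero rational factor depending only on $g$ and $l$.

\subsection{Currents}

Let $p_\xi\colon\widetilde X\to V_\C$, for $\xi\in\Lambda^\vee\setminus0$, be a $\pi_1(X)$-equivariant family of smooth maps with $\xi(p_\xi)=1$. Assume that $p_\xi$ and $dp_\xi$ are locally bounded on $\widetilde X$, uniformly in $\xi$.

View $p=p_\xi$ as a vertical vector field, with contraction $\iota_p$ and Lie derivative $\mathcal L_p$. On $R$-valued forms whose coefficients do not depend on $u$, consider
$$\nabla_\xi=\e(-\xi(u))\circ\nabla\circ\e(\xi(u)),\qquad
\Delta_\xi=\nabla_\xi\iota_p+\iota_p\nabla_\xi=2\pi i-p+\mathcal L_p .$$
Here $2\pi i-p$ acts by multiplication in $R$, where it is invertible. The operator $\mathcal L_p=\sum_i dp_i\wedge\iota_{e_i}$ commutes with it and is nilpotent. Thus $\Delta_\xi$ is invertible. We put
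$$\phi_\xi=-\iota_p\Delta_\xi^{-1}du,\qquad \Phi=\sum_{\xi\neq0}\e(\xi(u))\,\phi_\xi .$$
In each degree of $R$, the coefficients of $\phi_\xi$ are universal polynomials in $p_\xi$ and $dp_\xi$. So the series converges as a current on $T$.

Expand $\Delta_\xi^{-1}$ in powers of $\mathcal L_p$, and use $\iota_p\mathcal L_p^{n-1}du=(n-1)!\,p^*\Omega$. As $n$ is even, the part of $\phi_\xi$ containing no $du_i$ is
\begin{equation}\label{hor}
\frac{(n-1)!\;p_\xi^*\Omega}{(2\pi i-p_\xi)^{n}}=\sum_{l\ge0}\eta^l_\xi,\qquad
\eta^l_\xi:=\frac{(l+n-1)!}{l!\,(2\pi i)^{l+n}}\;p_\xi^{\,l}\;p_\xi^*\Omega .
\end{equation}

\begin{lemme}\label{cur}$-$ If $\Phi$ is smooth near $x$, then $x^*\Phi$ represents $(\eis^l_x)_{l\ge0}$.
\end{lemme}

\begin{dem}
We have $\nabla_\xi du=0$, and $\nabla_\xi$ commutes with $\Delta_\xi$ because $\nabla_\xi^2=0$. Hence $\nabla_\xi\phi_\xi=-du$, and summing gives $\nabla\Phi=du-\delta_0$. For $h\in V$ we have $\nabla(\iota_hdu)=-h\,du$. So the current $h\mapsto h\Phi+\iota_hdu$ has differential $h\mapsto-h\delta_0$, and it represents $\Pol$ on $T\setminus0$. Finally $x^*\iota_hdu=0$.
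\end{dem}

\begin{defi}$-$ Let $W\subset V^*$ be a non-zero $\Q$-subspace stable under $\pi_1(X)$. A \emph{gauge on $W$} is a smooth equivariant map $\widetilde X\times(W_\R\setminus0)\to V_\C$, $(b,\xi)\mapsto p_\xi(b)$, with $\xi(p_\xi)=1$ and $p_{s\xi}=s^{-1}p_\xi$ for $s\in\R^\times$.
\end{defi}

Gauges exist: choose a smooth metric on the flat bundle $V_\R$, and take the shortest vector with $\xi(p_\xi)=1$. For any gauge, $\eta^l_\xi$ is homogeneous of degree $-l-n$ in $\xi$.

We shall use the following fact (compare Levin's appendix to \cite{B1}).
\begin{itemize}
\item[$(*)$] If $a(b,\xi)$ is smooth on $\widetilde X\times(\R^s\setminus0)$ and homogeneous in $\xi$, then the distribution $\sum_{\xi\in\Z^s\setminus0}a(b,\xi)\e(\xi\cdot u)$ is smooth where $u\notin\Z^s$.
\end{itemize}
Indeed, multiplication by $(1-\e(u_i))^M$ replaces $a$ by an $M$-th finite difference. This lowers by $M$ the order of growth of $a$ and of its derivatives in $b$.

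\begin{prop}\label{glob}$-$ For any gauge on $V^*$, the distribution $\sum_{\xi\in\Lambda^\vee\setminus0}\e(\xi(u))\,\eta^l_\xi$ is smooth for $u\neq0$, and its value at $x$ represents $\eis^l_x$. Moreover, on a finite cover of $X$,
\begin{equation}\label{dist}
\sum_{2y=x}\eis^l_y=2^{-l}\,\eis^l_x .
\end{equation}
\end{prop}

\begin{dem}
The first assertion follows from $(*)$, (\ref{hor}) and Lemma \ref{cur}. The sum $\sum_{2y=u}\e(\xi(y))$ equals $2^n\e(\xi'(u))$ if $\xi=2\xi'$ with $\xi'\in\Lambda^\vee$, and is zero otherwise. Homogeneity then gives (\ref{dist}).
\end{dem}

\subsection{Monodromy with a stable subspace}

Kings \cite{K2} computes residues by passing to a quotient torus. The next statement is a general form of that idea.

\begin{prop}\label{const}$-$ Let $0\ne W\subsetneq V^*$ be stable under $\pi_1(X)$. For any gauge on $W$, any $l\ge0$ and any $x$, the class $\eis^l_x$ is represented by the absolutely convergent series
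$$E^l_x=\sum_{\xi\in (W\cap\Lambda^\vee)\setminus0}\e(\xi(x))\,\eta^l_\xi .$$
\end{prop}

\begin{dem}
The series converges with all its derivatives, because $\dim W<n+l$. Its terms are closed, because $d(v^l\Omega)=(l+n)v^ldv$ and $p_\xi$ takes values in an affine hyperplane. Let $V'\neq0$ be the annihilator of $W$ in $V$, and $T'\subset T$ the corresponding family of subtori.

\smallskip\noindent a) \emph{The case $x\notin T'$.} Choose a smooth metric on $V'_\R$. For $\xi\in\Lambda^\vee\setminus W$, let $p_\xi$ be the shortest vector of $V'_\R$ with $\xi(p_\xi)=1$. The image of $\Lambda^\vee$ in $V^*/W$ is a lattice, so these maps and the given gauge form a bounded family. Write $\Phi=\Phi_1+\Phi_2$, where $\Phi_1$ collects the terms with $\xi\in W$.

For $\xi\notin W$, the map $p_\xi$ depends only on $\xi$ modulo $W$, and hence so does $\phi_\xi$. Thus $\e(\xi_0(u))\Phi_2=\Phi_2$ for all $\xi_0\in W\cap\Lambda^\vee$, and $\Phi_2$ is supported on $T'$. By $(*)$, $\Phi_1$ is smooth outside $T'$. Lemma \ref{cur} gives $\eis^l_x=[E^l_x]$.

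\smallskip\noindent b) \emph{Two torsion sections $x,x'$ of $T'$ have the same classes.} Let $Y\to X$ be a bundle of small open balls in $V_\R$, and let $Y^\circ=Y\setminus V'_\R$. Choose the radii so that $f_x\colon v\mapsto x+v$ and $f_{x'}$ map $Y$ into $T\setminus0$ and $Y^\circ$ into $T\setminus T'$. Both $f_x^*\Log$ and $f_{x'}^*\Log$ are given by $(R,d-\nu\wedge)$.

On $T\setminus T'$, the class $\Pol$ is represented by $h\mapsto h\Phi_1+\iota_hdu$. This form is invariant under translation by $x'-x$. So $f_x^*\Pol$ and $f_{x'}^*\Pol$ agree on $Y^\circ$.

Now $Y^\circ$ is fibre homotopy equivalent to the sphere bundle of $(V/V')_\R$. This flat bundle contains a flat lattice, and we may assume it oriented. By Sullivan's theorem \cite{S}, its rational Euler class is zero. The Gysin sequence shows that restriction from $Y$ to $Y^\circ$ is injective on cohomology, for any local system of $\C$-vector spaces. Hence $f_x^*\Pol=f_{x'}^*\Pol$, and $\eis^l_x=\eis^l_{x'}$.

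\smallskip\noindent c) \emph{Conclusion.} Let $x\in T'$, and pass to a cover on which all $y$ with $2y=x$ are defined. Put $\epsilon(y)=\eis^l_y-[E^l_y]$. By a), $\epsilon(y)=0$ for $y\notin T'$. For $y\in T'$ we have $E^l_y=E^l_x$, so $\epsilon(y)=\epsilon(x)$ by b). The forms $E^l_y$ satisfy (\ref{dist}), by the same computation as before. Therefore $2^{\dim V'}\epsilon(x)=2^{-l}\epsilon(x)$, and $\epsilon(x)=0$.
\end{dem}

\begin{coro}\label{split}$-$ If $V^*=W\oplus W'$ with $W$ and $W'$ non-zero and stable, then all $\eis^l_x$ vanish.
\end{coro}

\begin{dem}
Choose a gauge on $W$ with values in the annihilator of $W'$. The form $\Omega$ vanishes on every proper linear subspace.
\end{dem}

\section{Determination of the residues of the Eisenstein classes}

We return to a Hilbert--Siegel family. Fix $x$, a vector $w\ne0$ and an integer $\lambda\geq0$. Put
$$l=\lambda r,\qquad k=\lambda+2m,\qquad \bb_w=\{a\in L\mid aw\in\Lambda^\vee\},$$
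so that $l+n=kr$. We apply Proposition \ref{const} to $X=M_w$ and $W=Lw$.

\begin{itemize}
\item {\it Step 1: Choice of a gauge and unfolding.}

For $a\in L_\R\setminus0$, the linear form $\xi=aw$ is $v\mapsto\Tr(a\,t(v))$. The formula
$$p_{aw}(v)=\frac{a\,t(v)\,v}{\Tr(a^2\,t(v)^2)}$$
is invariant under $\{\pm1\}^r$ and satisfies $\xi(p_\xi)=1$. If $\gamma\in\Gamma_w$ and $\gamma w=\varepsilon w$, then $t(\gamma v)=\varepsilon^{-1}t(v)$, so $p_{\gamma\xi}(\gamma v)=\gamma p_\xi(v)$. We therefore have a gauge.

The stabiliser in $\Gamma_w$ of each $aw$ with $a\in L^\times$ is $\Gamma^u_w$. Unfolding gives
$$\Res_w(\eis^l_x)=\frac{1}{l!\,(2\pi i)^{kr}}\sum_{a\in(\bb_w\setminus0)/U_w}\e(\psi(aw,x))\,I_a,$$
where
$$I_a=(l+n-1)!\int_{\Gamma_w^u\backslash\widetilde M_w}p_{aw}^*(P_w^\lambda\,\Omega).$$

\item {\it Step 2: Reduction of $I_a$ to an integral over a cone.}

Let $C_a=\{v\in V_\R\mid a\,t(v)\gg0\}$. The map $v\mapsto a\,t(v)v$ is a diffeomorphism from $C_1$ onto $C_a$. It commutes with $H_w(\R)$ and is homogeneous of degree $2$. Its Jacobian is $2^r\,\Nm(a\,t(v))^{2m}>0$. Passing to rays, we see that $p_{aw}$ is an orientation-preserving diffeomorphism from $\widetilde M_w$ onto $C_a\cap\{\xi=1\}$, oriented by $\Omega$.

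With radial coordinate $\rho=\xi(v)$ we have $dv=\rho^{n-1}d\rho\wedge\Omega$. Since $\int_0^\infty\rho^{l+n-1}e^{-\rho}d\rho=(l+n-1)!$, we obtain
$$I_a=\int_{\Gamma^u_w\backslash C_a}\Nm(t(v))^\lambda\,e^{-\Tr(a\,t(v))}\,dv .$$

\item {\it Step 3: Computation of $I_a$.}

Multiplication by $t\in L_\R^\times$ commutes with $\Gamma^u_w$, and carries the fibre over $1$ to the fibre over $t$. The latter therefore has covolume $\vol_w|\Nm(t)|^{2m-1}$. Hence
$$I_a=\vol_w\int_{at\gg0}\Nm(t)^\lambda\,|\Nm(t)|^{2m-1}e^{-\Tr(at)}\,dt=\frac{\vol_w\,((k-1)!)^r}{\Nm(a)^{k}} .$$
\end{itemize}

\begin{nota}$-$ For an integer $k\geq2$ we put
$$\LL(w,x,k)=\sum_{a\in(\bb_w\setminus0)/U_w}\frac{\e(\psi(aw,x))}{\Nm(a)^k}.$$
\end{nota}

Replacing $U_w$ by another unit group of finite index which preserves $\bb_w$ and the summand multiplies this series by a ratio of indices. The three steps prove the following result.

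\begin{thm}\label{main}$-$ For every Hilbert--Siegel family, every torsion section $x$, every $w\neq0$ and every $\lambda\geq0$,
$$\Res_w(\eis^{\lambda r}_x)=\frac{((\lambda+2m-1)!)^r\;\vol_w}{(\lambda r)!\;(2\pi i)^{(\lambda+2m)r}}\;\LL(w,x,\lambda+2m).$$
\end{thm}

\begin{rema}$-$ {\rm In the setting of \cite{B2} one has $m=1$, $\Lambda=\mathfrak a^\vee\oplus\mathfrak a$, $w=(1,0)$ and $\vol_w=N^g\,\Nm(\mathfrak a)^{-2}d_L^{-1/2}$, where $N$ is the level and $d_L$ the discriminant. We recover \cite[Théorème 5.2]{B2}, up to a rational factor depending only on $g$ and $\lambda$. For the principally polarised Siegel family of full level $N$ and a primitive $w$, the residue is
$$-\frac{N^{2g-1}}{l!\,(l+2g)}\,B_{l+2g}(\psi(w,x)).$$
For $g=1$ this is the formula of Beilinson and Levin \cite{BL}.}
\end{rema}

We turn to the other strata, using Hecke's device of averaging over units.

\begin{prop}\label{strata}$-$ Let $l=\lambda r$ and $k=\lambda+2m$. Let $y$ lie in the stratum of $W$.
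\begin{itemize}
\item[a)] There are forms $\theta_w$ on $\mathfrak H$, independent of the section $x$, such that $\Res_y(\eis^l_x)$ is represented by $\sum_w\LL(w,x,k)\,\theta_w$. The sum runs over generators of the $L$-lines in $W$.
\item[b)] A combination $\sum\alpha_x\eis^l_x$ has residue zero at $y$ if and only if $\sum\alpha_x\LL(w,x,k)=0$ for all $w\in W\setminus0$.
\item[c)] If $l>0$, the combination is zero if and only if these relations hold for all $w\in V\setminus0$.
\end{itemize}
\end{prop}

\begin{dem}
There are finitely many torsion sections over $S$. Let $U$ be a group of totally positive units, of finite index, preserving $\Lambda$ and all these sections. Let $\Pi$ be the projector onto $(\Sym^lV)^U$, on which $s\in L_\R^\times$ acts by $\Nm(s)^\lambda$. Put $K=\{s\in L_\R^\times:|\Nm(s)|=1\}$, and give the compact group $K/U$ volume $1$.

Take $X=\Gamma_W\backslash\mathfrak H$ and a gauge $p$ on $W$. For each $s\in K$, the map $\xi\mapsto s\,p_{s\xi}$ is again a gauge. By Lemma \ref{units} and Proposition \ref{const}, $\Res_y(\eis^l_x)$ is represented by
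$$\sum_{\xi\in (W\cap\Lambda^\vee)\setminus0}\e(\xi(x))\,\Nm(s)^k\,\Pi\eta^l_{s\xi}.$$
This form depends only on $s$ modulo $U$. Its average over $K/U$ has the same periods, and equals
$$\sum_{\xi\bmod U}\e(\xi(x))\,\theta'_\xi,\qquad\theta'_\xi=\int_K\Nm(s)^k\,\Pi\eta^l_{s\xi}\,ds .$$
Since $L_\R^\times=\R_{>0}K$, homogeneity gives $\theta'_{a\xi}=\Nm(a)^{-k}\theta'_\xi$. Grouping the $\xi$ by lines proves a), with $\theta_w$ a rational multiple of $\theta'_w$.

The condition in b) is sufficient by a). It is necessary by Theorem \ref{main}, since $\Gamma_w\subset\Gamma_W$. For $l>0$ the series of Proposition \ref{glob} converges absolutely, so the same argument with $X=S$ and $W=V$ proves c).
\end{dem}

\begin{lemme}\label{nonv}$-$ Suppose that $\Lambda$ is an $\OO_L$-module. Let $W\subset V$ be any $L$-subspace with $\dim_LW\ge2$, and let $k\ge2$. Let $\chi$ be the character $\xi\mapsto\e(\psi(\xi,x))$ of $\Xi=W\cap\Lambda^\vee$. Then $\LL(w,x,k)\ne0$ for some $w\in W$ if and only if $\Nm(\varepsilon)^k=1$ for every unit $\varepsilon$ fixing $\chi$.
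\end{lemme}

\begin{dem}
The substitution $a\mapsto\varepsilon a$ shows that the condition is necessary. Assume that it holds, and that all the values vanish. Let $\ff$ be the largest ideal of $\OO_L$ such that $\chi$ is trivial on $\ff\Xi$. The group $U$ of units fixing $\chi$ consists of those congruent to $1$ modulo $\ff$.

Let $\bb$ be a fractional ideal and $\beta$ a character of $\bb/\ff\bb$. We claim that some $w\in W$ has $\bb_w=\bb$ and $\chi(aw)=\beta(a)$. Characters of an $\OO_L/\ff$-module correspond to linear forms with values in the character group of $\OO_L/\ff$, which is free of rank one. The form attached to $\chi$ is surjective, by the choice of $\ff$. By Steinitz's theorem, $\Xi\simeq\bb\oplus\Xi'$ with $\Xi'\neq0$, so $\beta$ extends to a surjective form on $\Xi/\ff\Xi$. The group $SL(\Xi/\ff\Xi)$ is transitive on surjective forms, and $SL(\Xi)$ maps onto it by strong approximation. This proves the claim.

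Thus $\sum_{a\in(\bb\setminus0)/U}\beta(a)\Nm(a)^{-k}=0$ for all $\bb$ and $\beta$. Take $\bb=\cc^{-1}$ with $\cc$ integral and prime to $\ff$. Fourier inversion in $\beta$ gives
$$\sum_{a\in((1+\ff\cc^{-1})\setminus0)/U}\Nm(a)^{-k}=0 .$$
The ideals $a\cc$ in this sum run once through the integral ideals in the ray class of $\cc$ modulo $\ff$. By the hypothesis on units, there is a narrow ray class character $\omega$ modulo $\ff$ with $\omega(a\OO_L)=\mathrm{sgn}\,\Nm(a)^k$ for $a\equiv1$ modulo $\ff$. The last identity says that $\sum\omega(\mathfrak n)\Nm(\mathfrak n)^{-k}$ vanishes on each ray class. Summing over the classes gives $L_\ff(\omega,k)=0$. This is impossible, because the Euler product converges at $k\geq2$.
\end{dem}

\begin{coro}\label{crit}$-$ Suppose that $\Lambda$ is an $\OO_L$-module. For all $l\geq0$ and all $x$, the following are equivalent:
\begin{itemize}
\item[i)] $\Eis^l_x\neq0$;
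\item[ii)] $\eis^l_x$ has a non-zero residue;
\item[iii)] $l=\lambda r$, and $\Nm(\varepsilon)^\lambda=1$ for every unit $\varepsilon$ with $\varepsilon x=x$.
\end{itemize}
On a stratum with $\dim_LW\geq2$, the residue of $\eis^{\lambda r}_x$ is non-zero if and only if $\Nm(\varepsilon)^\lambda=1$ for every unit fixing the image of $x$ in $V/(\Lambda+W^\perp)$.
\end{coro}

\begin{dem}
Clearly ii) implies i), and i) implies iii) by Lemma \ref{units}. Lemma \ref{nonv} with $W=V$ and Theorem \ref{main} show that iii) implies ii). The last assertion follows from Lemma \ref{nonv} and Proposition \ref{strata} b).
\end{dem}

\section{The other abelian schemes}

Now let $A\to S$ be any abelian scheme over a smooth connected complex variety. We choose a polarisation $\psi$ on the homology $V$ of a fibre. For $b\in\widetilde S$, let $F^0_b\subset V_\C$ be the Hodge filtration.

\subsection{The vanishing theorem}

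\begin{prop}\label{dense}$-$ Suppose that a non-zero homogeneous polynomial on $V_\C$ vanishes on all the $F^0_b$. Then all $\eis^l_x$ vanish.
\end{prop}

\begin{dem}
A non-zero real form $\xi$ does not vanish on $F^0_b$, since $F_b^0+\overline{F_b^0}=V_\C$. Let $p_\xi(b)$ be the shortest vector of $F^0_b$, for the Hodge metric, with $\xi(p_\xi)=1$. This is a gauge on $V^*$, namely the one underlying Levin's currents. By Proposition \ref{glob}, it suffices to show that $p^*\Omega=0$ for each $p=p_\xi$.

Otherwise there are an open set $O\neq\emptyset$ of $\widetilde S$ and vector fields $\partial_1,\dots,\partial_{n-1}$ on $O$ such that $p,\partial_1p,\dots,\partial_{n-1}p$ is everywhere a basis of $V_\C$. Let $q$ be a non-zero homogeneous polynomial of least degree vanishing on $p(O)$. Its differential at $p$ kills the $\partial_ip$, and it kills $p$ by Euler's identity. So all partial derivatives of $q$ vanish on $p(O)$. This contradicts the minimality of the degree.
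\end{dem}

A related condition on the Kodaira--Spencer map appears in the study of the Betti map by André, Corvaja and Zannier \cite{ACZ}. The next lemma is known (cf.\ Panyushev \cite[Theorem 1.2]{P}). We include a short proof.

\begin{lemme}\label{inv}$-$ Let $G\subset\Sp(V_\C,\psi)$ be connected and reductive, with no non-constant invariant polynomial on $V_\C$. Then $G=\prod\Sp(V_i)$ for an orthogonal decomposition $V_\C=\bigoplus V_i$.
\end{lemme}

\begin{dem}
Write $V_\C=\bigoplus V_i$ with $V_i$ irreducible. An isomorphism $V_i^*\simeq V_j$ with $i\neq j$ would give an invariant quadratic form. As $V_\C$ is self-dual, the $V_i$ are therefore self-dual and pairwise non-isomorphic. So they are mutually orthogonal symplectic subspaces. The centre of $G$ acts on each by $\pm1$, and $G$ is semisimple.

Define $\mu(v)\in(\mathrm{Lie}\,G)^*$ by $\mu(v)(Z)=\psi(Zv,v)$, and let $\kappa$ be the dual Killing form. The invariant quartic $\kappa(\mu(v),\mu(v))$ must vanish. Let $\varpi\neq0$ be the highest weight of $V_i$, and take $v_\pm\in V_i$ of weights $\pm\varpi$ with $\psi(v_+,v_-)=1$. If $2\varpi$ were not a root, $\mu(v_++v_-)$ would vanish on the root spaces and equal $2\varpi$ on the Cartan subalgebra. The quartic would then take the value $4\kappa(\varpi,\varpi)\neq0$.

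So $2\varpi$ is a dominant root. The only roots divisible by $2$ in the weight lattice are the long roots of components of type $C_m$, $m\geq1$, as one reads off the Cartan matrices. Hence $V_i$ is the standard representation of a symplectic factor of $G$. Different $V_i$ belong to different factors, and faithfulness gives the result.
\end{dem}

\begin{thm}\label{van}$-$ Let $A\to S$ be an abelian scheme with $\eis^l_x\neq0$ for some $x$ and $l$. Then $V$ is a vector space over a totally real field $L$, with $\psi=\Tr\psi_L$, such that:
\begin{itemize}
\item[a)] the identity component of the Zariski closure of the monodromy group is $\Res_{L/\Q}\Sp(V,\psi_L)$;
\item[b)] over a finite étale cover of $S$, $A$ is the pull-back of a Hilbert--Siegel family for $(V,\psi_L)$;
\item[c)] $[L:\Q]$ divides $l$.
\end{itemize}
\end{thm}

\begin{dem}
Let $G\subset\Sp(V,\psi)$ be the Hodge group of a very general fibre. It is a connected reductive $\Q$-group, and for every $b\in\widetilde S$ it contains the circle defining the complex structure at $b$. By a theorem of Deligne and André \cite[Theorem 1]{A}, the connected monodromy group is a normal subgroup of $G$. After a finite cover, we may assume that the Zariski closure of the monodromy is connected.

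The circle at $b$ acts on $F^0_b$ by a non-trivial character. So every homogeneous $G$-invariant polynomial of positive degree vanishes on all the $F^0_b$. By Proposition \ref{dense} there is no such non-zero polynomial, and Lemma \ref{inv} gives $G_\C=\prod\Sp(V_i)$.

Let $L=\mathrm{End}_G(V)$. Then $L\otimes\C$ is spanned by the orthogonal projectors onto the $V_i$. Thus $L$ is commutative and the Rosati involution is trivial on it. As this involution is positive, $L$ is a product of totally real fields. By Corollary \ref{split} it is a field. Since $G$ is the centraliser of $L$ in $\Sp(V,\psi)$, we get $G=\Res_{L/\Q}\Sp(V,\psi_L)$.

The connected normal $\Q$-subgroups of $G$ are $1$ and $G$, and trivial monodromy is excluded by Corollary \ref{split}. This proves a). All the complex structures are $L$-linear, so the period map gives b) once a level structure is added. Lemma \ref{units} then gives c).
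\end{dem}

\begin{coro}\label{hodge}$-$ Let $A\to S$ be the abelian scheme over a connected Shimura variety of Hodge type and neat level, attached to any symplectic embedding and any lattice. Let $l\ge0$. The following are equivalent, each being understood up to a finite cover of $S$:
\begin{itemize}
\item[i)] some $\eis^l_x$ is non-zero;
\item[ii)] some $\eis^l_x$ has a non-zero residue at a point of the Baily--Borel boundary;
\item[iii)] $A\to S$ is a Hilbert--Siegel family for a field whose degree divides $l$.
\end{itemize}
\end{coro}

\begin{dem}
Clearly ii) implies i). The domain uniformising $S$ is an orbit of $G(\R)^+$, with $G$ as above. So i) implies iii) by Theorem \ref{van} and its proof.

Assume iii). Put $\Lambda'=\OO_L\Lambda$, and choose $x'\in V/\Lambda'$ with annihilator $3\OO_L$. A unit fixing $x'$ has norm congruent to $1$ modulo $3$, hence equal to $1$. By Lemma \ref{nonv}, some value $\LL(w,x',k)$ for the lattice $\Lambda'$ is non-zero. By orthogonality of characters, it is a positive multiple of the sum of the $\LL(w,x,k)$ over the preimages $x\in V/\Lambda$ of $x'$. Theorem \ref{main} gives ii).
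\end{dem}

\subsection{Residue along a divisor, and Jacobians}

Let $S=\overline S\setminus D$, with $\overline S$ smooth and $D$ a smooth connected divisor. Suppose that $A$ is principally polarised and extends to a semi-abelian scheme over $\overline S$. Suppose that its restriction to $D$ is an extension of an abelian scheme $A'$ by $\mathbb G_m$, classified by a section $c$ of $A'^\vee\simeq A'$.

Let $\pi\colon X\to D$ be the circle bundle bounding a tubular neighbourhood of $D$. The primitive vanishing cycle $\xi\in\Lambda=\Lambda^\vee$ is invariant under $\pi_1(X)$. The monodromy around a fibre of $\pi$ is $v\mapsto v\pm\mu\,\xi(v)\,\xi$ for an integer $\mu\geq1$.

\begin{prop}\label{div}$-$ Let $[0]$ be the class of the zero section of $A'$. Then, in $H^{2g-2}(D,\Q)$,
$$\pi_*\big(\xi^l(\eis^l_x)\big)=\pm\,\mu\,\frac{B_{l+2g}(\xi(x))}{l!\,(l+2g)}\;c^*[0].$$
\end{prop}

\begin{dem}
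Let $\mathbb A=\{v\in V_\R\mid\xi(v)=1\}$. The flat affine bundle $\mathbb A/\R\xi$ descends to $D$. Choose a smooth section $\bar p$ of it over $D$, and lift $\bar p$ to a section $p$ of $\mathbb A$ over $X$. Proposition \ref{const}, for the gauge $p_{a\xi}=p/a$ on $\Q\xi$, gives
$$\xi^l(\eis^l_x)=-\frac{B_{l+2g}(\xi(x))}{l!\,(l+2g)}\,[p^*\Omega].$$
Let $\Lambda'=(\Lambda\cap\xi^\perp)/\Z\xi$, the homology of $A'$. In a symplectic basis of $\Lambda$ starting with $\xi$, we have $\Omega|_{\mathbb A}=\pm dv_1\wedge\Omega'$, where $\Omega'$ is the flat volume form giving $\Lambda'$ covolume $1$. Along a fibre of $\pi$, the coordinate $v_1$ of $p$ changes by $\pm\mu$. Hence $\pi_*p^*\Omega=\pm\mu\,\bar p^*\Omega'$.

Subtracting an integral point of $\mathbb A$ turns $\bar p$ into a section of $A'=\Lambda'_\R/\Lambda'$. Continuous sections of $A'$ are classified up to homotopy by $H^1(D,\Lambda')$. Up to sign, the class of $\bar p$ is that of the extension $0\to\Lambda'\to\Lambda/\Z\xi\to\Z\to0$. This extension is dual to the homology $\Lambda\cap\xi^\perp$ of the semi-abelian fibre. It is therefore the Betti realisation of the dual $1$-motive $c\colon\Z\to A'$ \cite[10.2]{D}. So $\bar p$ is homotopic to $\pm c$.

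Finally $[\Omega']=[0]$. For $g=1$ both classes are $1$. For $g>1$ this is the component of degree zero of the equation $\nabla\Phi=du-\delta_0$ on $A'$.
\end{dem}

\begin{coro}\label{jac}$-$ Let $g\geq2$ and $N\geq3$. Let $A$ be the universal Jacobian over the moduli space of genus $g$ curves of compact type with symplectic level $N$ structure, and let $x$ be an $N$-torsion section. If $l$ is odd and $2x=0$, then $\Eis^l_x=0$. In all other cases $\eis^l_x\neq0$.
\end{coro}

\begin{dem}
The first assertion follows from the action of $[-1]$. In the other cases, Lemma \ref{nonv} with $L=\Q$ gives a primitive $\xi$ with $B_{l+2g}(\xi(x))\neq0$. Like every primitive class, $\xi$ is represented by a non-separating simple closed curve.

Extend the level cover, by normalisation, over the stable curves with at most one non-separating node. It ramifies only along a smooth divisor, so it remains smooth. Put $h=g-1$. In the boundary component with vanishing cycle $\xi$, let $D$ be the open set of curves having a smooth component of genus $h$ in their normalisation. The level structure orders the two branches at the non-separating node. Thus $D$ is a finite cover of the space $\mathcal M^{rt}_{h,2}$ of two-pointed curves with rational tails, and $c$ is the difference of the two marked points.

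On $\mathcal M^{rt}_{h,2}$, the class $c^*[0]$ is the restriction of the double ramification cycle $\mathrm{DR}_h(1,-1)$ \cite[1.1]{CMW}. With $\lambda_i$ the Chern classes of the Hodge bundle, one has \cite[3.3]{JPPZ}
$$\int_{\overline{\mathcal M}_{h,2}}\lambda_h\lambda_{h-1}\,\mathrm{DR}_h(1,-1)=\frac{|B_{2h}(0)|}{2h\,(2h)!}\neq0 .$$
A class whose restriction to $\mathcal M^{rt}_{h,2}$ is zero is a sum of Gysin images from the normalised divisors of the complement \cite[8.2.8]{D}. On these divisors $\lambda_h\lambda_{h-1}$ vanishes. Hence $c^*[0]\neq0$ in the cohomology of $\mathcal M^{rt}_{h,2}$, and so in that of $D$. Proposition \ref{div} concludes the proof.
\end{dem}

\begin{thebibliography}{JPPZ}
\bibitem[A]{A} Y. André, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992).
\bibitem[ACZ]{ACZ} Y. André, P. Corvaja, U. Zannier, \emph{The Betti map associated to a section of an abelian scheme} (appendix by Z. Gao), Invent. Math. 222 (2020).
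\bibitem[BL]{BL} A. Beilinson, A. Levin, \emph{The elliptic polylogarithm}, Proc. Sympos. Pure Math. 55, Part 2 (1994).
\bibitem[B1]{B1} D. Blottière, \emph{Réalisation de Hodge du polylogarithme d'un schéma abélien} (appendix by A. Levin), arXiv:0705.0880.
\bibitem[B2]{B2} D. Blottière, \emph{Les classes d'Eisenstein des variétés de Hilbert--Blumenthal}, arXiv:0706.2455.
\bibitem[BW]{BW} J. I. Burgos, J. Wildeshaus, \emph{Hodge modules on Shimura varieties and their higher direct images in the Baily--Borel compactification}, Ann. Sci. École Norm. Sup. 37 (2004).
\bibitem[CMW]{CMW} R. Cavalieri, S. Marcus, J. Wise, \emph{Polynomial families of tautological classes on $\mathcal M^{rt}_{g,n}$}, J. Pure Appl. Algebra 216 (2012).
\bibitem[D]{D} P. Deligne, \emph{Théorie de Hodge III}, Publ. Math. IHÉS 44 (1974).
\bibitem[F]{F} G. Faltings, \emph{Arithmetic Eisenstein classes on the Siegel space: some computations}, Progr. Math. 239 (2005).
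\bibitem[G]{G} P. Graf, \emph{Polylogarithms for $GL_2$ over totally real fields}, arXiv:1604.04209.
\bibitem[JPPZ]{JPPZ} F. Janda, R. Pandharipande, A. Pixton, D. Zvonkine, \emph{Double ramification cycles on the moduli spaces of curves}, Publ. Math. IHÉS 125 (2017).
\bibitem[K1]{K1} G. Kings, \emph{$K$-theory elements for the polylogarithm of abelian schemes}, J. reine angew. Math. 517 (1999).
\bibitem[K2]{K2} G. Kings, \emph{Degeneration of polylogarithms and special values of $L$-functions for totally real fields}, Doc. Math. 13 (2008).
\bibitem[Lem]{Lem} F. Lemma, \emph{On the residue of Eisenstein classes of Siegel varieties}, Glasgow Math. J. 60 (2018).
\bibitem[Lev]{Lev} A. Levin, \emph{Polylogarithmic currents on abelian varieties}, Progr. Math. 171 (2000).
\bibitem[LR]{LR} E. Looijenga, M. Rapoport, \emph{Weights in the local cohomology of a Baily--Borel compactification}, Proc. Sympos. Pure Math. 53 (1991).
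\bibitem[N]{N} M. Nori, \emph{Some Eisenstein cohomology classes for the integral unimodular group}, Proc. ICM Zürich 1994.
\bibitem[P]{P} D. Panyushev, \emph{Some amazing properties of spherical nilpotent orbits}, Math. Z. 245 (2003).
\bibitem[S]{S} D. Sullivan, \emph{La classe d'Euler réelle d'un fibré vectoriel à groupe structural $SL_n(\Z)$ est nulle}, C. R. Acad. Sci. Paris 281 (1975).
\bibitem[W]{W} J. Wildeshaus, \emph{Realizations of polylogarithms}, Lecture Notes in Math. 1650 (1997).
\end{thebibliography}

\end{document}
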